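\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cR}{\check{R}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ep}{\epsilon}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Matrix product symmetries of integrable spin chains\\ and their Lax operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Every matrix product operator commuting with the Hamiltonian of a Hermitian
Yang--Baxter chain is shown to come from solutions of the $RLL$ relation, with
a possible scalar factor. For the $SU(N)$ Heisenberg chain these operators are
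classified by irreducible representations of Yangians.
\end{abstract}
\maketitle
\pagestyle{plain}

\section{Introduction}

A local mechanism which makes a transfer matrix commute with the Hamiltonian
of a spin chain was found by Sutherland \cite{Su}. For $H_n=\sum_j h_{j,j+1}$
and $t_n(L)=\tr_W(L_1\cdots L_n)$, it is the existence of an $M$ with
\begin{equation}\label{suth}
[h,L_1L_2]=L_1M_2-M_1L_2 .
\end{equation}
In the quantum inverse scattering method \cite{KS} this arises as the first
order term of the relation
\begin{equation}\label{RLL}
\cR(u-v)L_1(u)L_2(v)=L_1(v)L_2(u)\cR(u-v).
\end{equation}
Operators $t_n(L)$ with an arbitrary finite dimensional $W$ are now called
matrix product operators \cite{CPSV}. How far relations of Yang--Baxter type
are \emph{necessary} for commutativity is an old question \cite{JM},\cite{LM}.
Relation \eqref{suth} is known to be necessary for injective tensors
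\cite{GMSV}. Particular matrix product operators commuting with the Heisenberg
and $XYZ$ Hamiltonians were found directly in \cite{Ka},\cite{FGVV} and then
related to the Yang--Baxter equation. Local conserved charges have been
analyzed model by model \cite{GM},\cite{F}. To our knowledge, the full list of
matrix product symmetries has not been determined even for the spin $\frac12$
Heisenberg chain. Here we prove that the inverse scattering method produces all
of them.

We work with any regular $R$-matrix of difference form whose Hamiltonian is
diagonalizable. Commutation with this single operator forces an irreducible $L$
to extend to a solution of \eqref{RLL}, with a possible scalar factor (Theorem
\ref{mpo}). Every local conserved charge is a logarithmic derivative of a
transfer matrix (Theorem \ref{local}). The scalar factor can be nontrivial, but
it equals $1$ for the $XXZ$, $SU(N)$ and integrable isotropic spin $s$ chains
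(Theorem \ref{factor}). For the $SU(N)$ chain we obtain the complete list in
terms of Yangians (Theorem \ref{glN}, Corollary \ref{gl2}). These results rest
on a statement about states: a matrix product eigenvector comes from a
representation of the Zamolodchikov--Faddeev exchange algebra (Theorem
\ref{main}). In finite dimensions this is a converse to the construction of
\cite{SW},\cite{CRV}.

Two ideas in the proof are borrowed. Lemma \ref{boost} is a periodic form of
the boost relation of \cite{Te}. Combining the boost with diagonalizability of
the Hamiltonian is an idea from the study of Reshetikhin's integrability
condition \cite{H},\cite{SSI}, which is the closest earlier work. There one
constructs the standard charges and the $R$-matrix itself, whereas here the
$R$-matrix is given and the auxiliary space is arbitrary.\footnote{The
preprints \cite{FGVV},\cite{GMSV},\cite{H},\cite{SSI} are quoted from memory
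and for attribution only. No proof below depends on them.}

Section 2 constructs the exchange algebra. Section 3 applies it to conserved
operators. In Section 4 we give two examples which mark the limits of the
results.

\section{The exchange algebra of a matrix product eigenvector}

Let $V$ be a finite dimensional complex vector space with basis $\{e_i\}$, and
let $P$ be the flip of $V\otimes V$. We fix $\cR(u)\in\End(V\otimes V)[[u]]$
with two properties.
\begin{description}
\item[Regularity] $\cR(u)=1+uh+O(u^2)$.
\item[Braid relation]
\[ \cR_{12}(y)\cR_{23}(x+y)\cR_{12}(x)=\cR_{23}(x)\cR_{12}(x+y)\cR_{23}(y). \]
\end{description}
Put $R(u)=P\cR(u)$. The sites of $V^{\otimes n}$ are numbered modulo $n$, and
$\tau$ moves the content of site $j$ to site $j+1$. Write $h_j$ for $h$ acting
on the sites $j,j+1$, and set
\[ H_n=\sum_j h_j,\qquad C_n=\sum_j[h_j,h_{j+1}]. \]
We use the classical fact that $[H_n,C_n]=0$ for $n\geq5$. Indeed, the braid
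relation implies Reshetikhin's condition $[h_1+h_2,[h_1,h_2]]=X_{12}-X_{23}$
for some $X$ \cite{KS}, and the remaining terms of $[H_n,C_n]$ cancel by the
Jacobi identity.

Let $\Lambda$ be a commutative local $\C$-algebra with residue field $\C$. The
main case is $\Lambda=\C$. Let $W\neq0$ be a finite dimensional vector space
and $E=\End(W)\otimes\Lambda$. Products are taken in the algebra
$\bigoplus_kV^{\otimes k}\otimes E$, and $\tr$ is the trace over $W$.

\begin{defn}
A \emph{tensor} is an element $A=\sum e_i\otimes A_i$ of $V\otimes E$. We put
$\psi_n(A)=\tr A^n\in V^{\otimes n}\otimes\Lambda$. The tensor is
\emph{irreducible} if the nonempty words in the $A_i$ span $E$ over $\Lambda$.
A \emph{matrix product vector} is a sequence
$\psi_n=\sum_ac_a\psi_n(A^{(a)})$, where the sum is finite, $\Lambda=\C$, and
the $c_a$ are constants.
\end{defn}

By Nakayama's lemma, irreducibility can be checked over the residue field. If
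$A$ is irreducible, then the words of length $\geq n_0$ span $E$ for every
$n_0$. In particular $\psi_n(A)\neq0$ for infinitely many $n$. A trace depends
only on composition factors. By Burnside's theorem we may therefore write a
matrix product vector with $c_a\neq0$ and with the $A^{(a)}$ irreducible and
pairwise non-conjugate. We call these tensors its \emph{constituents}.

\begin{thm}[Exchange relation]\label{main}
Let $\ep\in\C$ satisfy
\begin{equation}\label{ss}
\ker(H_n-n\ep)^2=\ker(H_n-n\ep)\qquad(n\gg0).
\end{equation}
Let $A$ be an irreducible tensor with $H_n\psi_n(A)=n\ep\,\psi_n(A)$ for
$n\gg0$. Then there are $A(u)\in V\otimes E[[u]]$ and
$f\in1+\ep(u-v)+(u-v)^2\Lambda[[u,v]]$ such that $A(0)=A$ and
\begin{equation}\label{ZF}
\cR(u-v)A(u)A(v)=f(u,v)A(v)A(u).
\end{equation}
If $\Lambda=\C$, then $f$ depends only on $u-v$, and $A(u)$ is unique up to
multiplication by a scalar series.
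\end{thm}

Condition \eqref{ss} holds when $H_n$ is diagonalizable. It also holds with
$\ep=0$ when $H_n$ generates a Markov chain, since $e^{tH_n}$ is then bounded
for $t\geq0$.

We need two lemmas. For $K=\sum e_i\otimes e_j\otimes K_{ij}$ set
\[ \langle K\rangle_n=\sum_{j=0}^{n-1}\tau^j\tr(KA^{n-2}). \]
Then $H_n\psi_n(A)=\langle hA^2\rangle_n$, and $\langle AM-MA\rangle_n=0$ for
every tensor $M$.

\begin{lemma}\label{cancel}
Allow $E$ to be a finite product of matrix algebras over $\Lambda$, and $\tr$
to be a combination of their traces with invertible coefficients. Suppose that
the nonempty words in the $A_i$ span $E$.
\begin{enumerate}
\item[(i)] If $X\in V^{\otimes k}\otimes E$ and $XA=AX$, then $X=\lambda A^k$
with $\lambda$ central in $E$.
\item[(ii)] If $\langle K\rangle_n=0$ for $n\gg0$, then $K=AM-MA$ for some
$M\in V\otimes E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $B_i,B_i'\in E$ with $\sum B_iA_i=\sum A_iB_i'=1$.

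(i) The case $k=0$ is clear. For $k>0$ write $X=\sum e_i\otimes X_i$. Then
$X_iA=A_iX$, so $X=YA$ with $Y=\sum B_iX_i$. Hence $(YA-AY)A=0$. Using the
$B_i'$ we get $YA=AY$, and we conclude by induction.

(ii) Let $F$ be the free $\Lambda$-algebra without unit on letters $\xi_i$, and
let $\rho:F\to E$ send $\xi_i$ to $A_i$. For a word $w$ of length $n$ let
$\chi(w)$ be the corresponding coefficient of $\langle K\rangle_n$. It is the
sum, over the $n$ pairs $\xi_i\xi_j$ of cyclically adjacent letters of $w$, of
$\tr\rho(w)$ with $A_iA_j$ replaced by $K_{ij}$. By assumption $\chi$ vanishes
on the ideal $F'$ spanned by all sufficiently long words, and $\rho(F')=E$.

Let $p_i,p_j'\in E$ satisfy $\sum p_iA_i=\sum A_jp_j'=0$. Lift them to $F$ and
form the elements $x=\sum\tilde p_i\xi_i$ and $y=\sum\xi_j\tilde p_j'$ of
$\ker\rho$. Let $v\in F'$. In $\chi(xyv)$, every pair except the one joining
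$x$ to $y$ leaves a factor $\rho(x)$ or $\rho(y)$ intact. Thus
\[ 0=\chi(xyv)=\sum_{i,j}\tr\bigl(p_iK_{ij}p_j'\,\rho(v)\bigr), \]
and so $\sum p_iK_{ij}p_j'=0$. Taking $p_i=\delta_{ki}-A_kB_i$ and
$p_j'=\delta_{jl}-B_j'A_l$, we find that $K_{kl}$ has the form
$A_kM_l-M_k'A_l$. In other words
\[ K=AM-MA+YA,\qquad Y=M-M'. \]

Define $D:F\to E$ by $D(\xi_i)=Y_i$ and $D(xy)=D(x)\rho(y)+\rho(x)D(y)$. The
equations $\langle YA\rangle_n=0$ say that $\tr D$ vanishes on $F'$. For
$x\in\ker\rho$ and $v\in F'$ we obtain $\tr(D(x)\rho(v))=\tr D(xv)=0$, so
$D(x)=0$. Therefore $D$ induces a $\Lambda$-linear derivation of $E$, which is
inner. So $Y=mA-Am$ with $m\in E$, and $K=A(M-mA)-(M-mA)A$.
\end{proof}

\begin{cor}\label{const}
If a matrix product vector satisfies $H_n\psi_n=n\ep\,\psi_n$ for $n\gg0$, then
so does $\psi_n(A^{(a)})$ for each constituent.
\end{cor}

\begin{proof}
Take $E=\prod_a\End(W_a)$, $\tr=\sum c_a\tr_{W_a}$ and $A=\bigoplus A^{(a)}$.
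By the density theorem the nonempty words span an ideal of $E$. It projects
onto each factor, so it equals $E$. Apply Lemma \ref{cancel}(ii) to
$K=(h-\ep)A^2$ and project to one factor.
\end{proof}

\begin{lemma}\label{boost}
Suppose $hA^2=AM-MA$ and $n\geq5$. Let $[j]$ be $\tr A^n$ with the $j$-th
factor replaced by $M$. Then
\[ C_n\psi_n(A)=-H_n\sum_j[j]. \]
\end{lemma}

\begin{proof}
Let $[j,l]$ be the trace with two factors replaced. We have
$h_j\psi_n(A)=[j+1]-[j]$, and $h_j[l]=[j+1,l]-[j,l]$ for $l\neq j,j+1$. Hence
\[ C_n\psi_n(A)=\sum_jh_j(h_{j+1}-h_{j-1})\psi_n(A)
=\sum_jh_j\bigl([j+2]-[j+1]-[j]+[j-1]\bigr). \]
The two outer terms contribute
\[ \sum_j\bigl([j+1,j+2]-[j,j+2]+[j-1,j+1]-[j-1,j]\bigr)=0 . \]
So $C_n\psi_n(A)=-\sum_jh_j([j]+[j+1])$. In $H_n\sum_l[l]$, the terms $h_j[l]$
with $l\neq j,j+1$ telescope to $\sum_l([l-1,l]-[l,l+1])=0$. What remains is
$\sum_jh_j([j]+[j+1])$.
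\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Multiplying $\cR(u)$ by $e^{-\ep u}$, we may assume $\ep=0$.

\emph{Step 1.} We solve
\begin{equation}\label{flow}
hA(u)^2=A(u)A'(u)-A'(u)A(u),\qquad A(0)=A,
\end{equation}
order by order, starting from $A(u)=A$. Suppose that the left side minus the
right side is $u^kK+O(u^{k+1})$. For $\psi(u)=\psi_n(A(u))$ this gives
\begin{equation}\label{defect}
H_n\psi(u)=u^k\langle K\rangle_n+O(u^{k+1}).
\end{equation}
We claim that $\langle K\rangle_n=0$ for $n\gg0$. For $k=0$ this is the
hypothesis. For $k>0$ apply Lemma \ref{boost} over $\Lambda[u]/(u^k)$ with
$M=A'(u)$. Since $H_n$ commutes with $C_n$, we get
\[ H_n^2\psi'(u)\equiv-H_nC_n\psi(u)=-C_nH_n\psi(u)\equiv0\pmod{u^k}. \]
By \eqref{ss}, $H_n\psi'(u)\equiv0\pmod{u^k}$. By \eqref{defect}, the
coefficient of $u^{k-1}$ in $H_n\psi'(u)$ is $k\langle K\rangle_n$. This proves
the claim. Lemma \ref{cancel}(ii) now gives $K=AM-MA$, and adding
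$u^{k+1}M/(k+1)$ to $A(u)$ removes the error of order $k$.

\emph{Step 2.} We construct $f$ order by order in $u-v$. Suppose that
\[ \cR(u-v)A(u)A(v)-f(u,v)A(v)A(u)=(u-v)^kK(v)+O\bigl((u-v)^{k+1}\bigr) \]
with $k\geq2$. By \eqref{flow} this holds for $k=2$ and $f=1$. Put
$u_1=v+x+y$, $u_2=v+y$, $u_3=v$, and apply the two sides of the braid relation
to $A(u_1)A(u_2)A(u_3)$. Each gives
$\prod_{i<j}f(u_i,u_j)\,A(u_3)A(u_2)A(u_1)$ plus an error. Modulo terms of
degree $k+1$ in $x,y$, the two errors are
\[ (x^k+y^k)KA+(x+y)^kAK,\qquad (x^k+y^k)AK+(x+y)^kKA, \]
where $K$ and $A$ are evaluated at $v$. Since $x^k+y^k\neq(x+y)^k$, the element
$K(v)$ commutes with $A(v)$. Lemma \ref{cancel}(i) over $\Lambda[[v]]$ gives
$K(v)=\lambda(v)A(v)^2$. Adding $\lambda(v)(u-v)^k$ to $f$ removes the error of
order $k$. This proves \eqref{ZF}.

\emph{Step 3.} Let $\Lambda=\C$, $n\geq2$ and $Z=\tr(A(u_1)\cdots A(u_n))$. Move
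$A(u_1)$ to the right end by \eqref{ZF}, and use the cyclicity of the trace. We
obtain
\begin{equation}\label{scat}
R_{1n}(u_1-u_n)\cdots R_{12}(u_1-u_2)\,Z=\prod_{j=2}^nf(u_1,u_j)\,Z .
\end{equation}
Choose $n\gg0$ with $\psi_n(A)\neq0$. The product on the right is then an
eigenvalue of a matrix whose entries are killed by
$\sum_j\partial/\partial u_j$. It is algebraic over the constants of this
derivation, hence is itself such a constant. Putting $u_2=\dots=u_n$, we see
that $f$ depends only on $u-v$.

For uniqueness, take any solution of \eqref{ZF} with $A(0)=A$. Differentiating
at $u=v$ gives \eqref{flow} with an additional term $c(u)A(u)^2$. Then
$H_n\psi(u)=nc(u)\psi(u)$. As $H_n$ is a constant matrix, $c(u)=c(0)=0$.
Finally, if two solutions of \eqref{flow} first differ in order $k\geq1$, the
difference of their coefficients commutes with $A$. By Lemma \ref{cancel}(i) it
is removed by a scalar factor $1+\lambda u^k$.
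\end{proof}

\section{Classification of conserved operators}

From now on we assume that $H_n$ is diagonalizable for $n\gg0$. This holds
whenever $h$ is a multiple of a Hermitian matrix. We apply Section 2 to the
space $\End(V)$ and the solution $\Ad\cR(u)$ of the braid relation. Its
Hamiltonian is $[H_n,\,\cdot\,]$, which is again diagonalizable.

\begin{defn}
For $L\in\End(V)\otimes E$ put $t_n(L)=\tr(L_1\cdots L_n)$, where $L_j$ acts on
site $j$ and on $W$. A \emph{matrix product operator} is a matrix product vector
for the space $\End(V)$. A sequence of operators is \emph{conserved} if it
commutes with $H_n$ for $n\gg0$. A \emph{Lax operator} is a formal power series
solution of \eqref{RLL}.
\end{defn}

\begin{thm}[Conserved matrix product operators]\label{mpo}
A matrix product operator is conserved if and only if each constituent $L$ is
the value $L(0)$ of a series satisfying
\begin{equation}\label{fRLL}
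\cR(u-v)L_1(u)L_2(v)=f(u-v)\,L_1(v)L_2(u)\cR(u-v)
\end{equation}
with a scalar $f(u)=1+O(u^2)$. If $t_n(L)$ is not nilpotent for some $n\geq2$,
then $f=1$. If $f=1$, the entries of $L(u)$ can be chosen in the field
generated over $\C$ by the entries of $\cR(u)$.
\end{thm}

\begin{proof}
Relation \eqref{fRLL} implies \eqref{suth}, and hence conservation. The converse
follows from Corollary \ref{const} and Theorem \ref{main} with $\ep=0$.

Equation \eqref{scat} now says that the operator $Z$ is conjugate to
$\prod_jf(u_1-u_j)\,Z$. If $t_n(L)$ is not nilpotent, some positive power of $Z$
has nonzero trace. Then $\prod_jf(u_1-u_j)$ is a root of unity, so $f=1$.

If $f=1$, then $X=L(u)$ solves the linear system
$\cR(u)X_1L_2=L_1X_2\cR(u)$. At $u=0$ the solutions form a line, by Lemma
\ref{cancel}(i). So they also form a line over $\C((u))$, and this line is
defined over the field of coefficients of the system. Divide $L(u)$ by
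$\phi(u)/\phi(0)$, where $\phi$ is an entry with $\phi(0)\neq0$.
\end{proof}

Local charges are reached by working over the dual numbers.

\begin{thm}[Local charges]\label{local}
Let $q\in\End(V^{\otimes(m+1)})$ and $Q_n=\sum_jq_{j,\dots,j+m}$. Then $Q_n$ is
conserved if and only if there is a Lax operator $L(u)$ over
$\C[\delta]/(\delta^2)$, with $W=V^{\otimes m}$, such that
\[ L(u)\equiv R_{0m}(u)\cdots R_{01}(u)\pmod\delta,\qquad
t_n(L(0))=\tau^{-m}(1+\delta Q_n)\quad(n>m). \]
Here $0$ labels the site, and $1,\dots,m$ label the factors of $W$.
\end{thm}

\begin{proof}
The condition is sufficient by \eqref{suth}. Conversely, let
$U=P_{0m}\cdots P_{01}$, so that
\[ U(v_0\otimes\dots\otimes v_m)=v_m\otimes v_0\otimes\dots\otimes v_{m-1}, \]
and put $L=U(1+\delta q)$. Products of $m$ entries of $U$ give all matrix units
of $W$, so $L$ is irreducible. In $\tr(U_1\cdots U_n)$, the factor $U_j$ receives
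the spins of the sites $j,\dots,j+m$ in this order and leaves the last of them
at site $j$. Hence $t_n(L)=\tau^{-m}(1+\delta Q_n)$, which is conserved.

Theorem \ref{main} gives \eqref{fRLL} with a factor $f(u,v)$. Since $L(u)$ is
invertible, taking determinants shows that $f$ is a root of unity, so $f=1$. The
product $R_{0m}(u)\cdots R_{01}(u)$ is a Lax operator with value $U$ at $0$. By
uniqueness, it is the reduction of $L(u)$ after a rescaling.
\end{proof}

For the standard chains the factor $f$ can be read off at infinity.

\begin{lemma}\label{limit}
Let $z=w$ or $z=e^w$. Let $S(w)$ be a two-site operator which is rational in
$z$ and has an invertible limit $S(\infty)$ as $z\to\infty$. Let
$0\neq g\in\C((w))$, and suppose that $g(w_2)\cdots g(w_n)$ is an eigenvalue of
$S_{1n}(w_n)\cdots S_{12}(w_2)$. Then a nonzero constant multiple of $g(w)$ is
an eigenvalue of $S_{1n}(\infty)\cdots S_{13}(\infty)S_{12}(w)$.
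\end{lemma}

\begin{proof}
Let $\mathcal O$ be the $\C$-algebra generated by the entries of
$S(w_3),\dots,S(w_n)$, and let $\gamma=g(w_3)\cdots g(w_n)$. In
$\mathcal O[\gamma]((w))$ we have
\[ \det\bigl(\gamma-g(w)^{-1}S_{1n}(w_n)\cdots S_{13}(w_3)S_{12}(w)\bigr)=0 . \]
The constant term in $w$ is a monic equation for $\gamma$ over $\mathcal O$.
Therefore evaluation at infinity extends from $\mathcal O$ to a homomorphism
$\mathcal O[\gamma]\to\C$. Apply it to the displayed identity. The image of
$\gamma$ is nonzero because the limiting matrix is invertible.
\end{proof}

\begin{thm}\label{factor}
In each of the following cases, every constituent of a conserved matrix product
operator is the value at $u=0$ of a Lax operator which is polynomial in $z$.
\begin{enumerate}
\item[(a)] $z=u$, the matrix $\cR(u)$ lies in $\C(u)[h]$, and a scalar multiple
of $R(u)$ tends to $1$ as $u\to\infty$.
\item[(b)] $z=e^u$, and $R(u)$ is proportional to the six-vertex matrix with
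weights $a=\sinh(u+\eta)$, $b=\sinh u$, $c=\sinh\eta\neq0$, where
$\Delta=\cosh\eta$ is real.
\end{enumerate}
\end{thm}

Case (a) contains the $SU(N)$ chain and the integrable isotropic chains of spin
$s$. Case (b) is the $XXZ$ chain, including roots of unity.

\begin{proof}
By Theorem \ref{mpo} it suffices to show that $f=1$, and then to clear
denominators. Apply Lemma \ref{limit} to \eqref{scat} with $S=\Ad R$. It shows
that $f(u)$ is, up to a constant, a ratio of two eigenvalues of $DR_{12}(u)$.
Here $D=1$ in case (a). In case (b), $D$ is a constant invertible diagonal matrix
acting trivially on site $2$.

In case (a), $P$ is a limit of multiples of $\cR(u)$, so $P\in\C[h]$. The
eigenvalues of $R(u)$ are therefore of the form $\pm\nu_\mu(u)$. Here $\mu$ is an
eigenvalue of $h$, and $\nu_\mu(u)=1+\mu u+\cdots$ is the corresponding
eigenvalue of $\cR(u)$.

In case (b), fix the spins at the sites $3,\dots,n$. Then $D$ acts on site $1$ as
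some $\operatorname{diag}(\kappa_1,\kappa_2)$. The eigenvalues of $DR_{12}$ are
$\kappa_1a$, $\kappa_2a$ and the roots of
\[ \lambda^2-(\kappa_1+\kappa_2)b\lambda+\kappa_1\kappa_2(b^2-c^2)=0 . \]
Let $\nu_\mu(u)=c+\mu u+\cdots$ be the root of $\nu^2-2\mu b\nu+b^2-c^2=0$ with
constant term $c$. Then $a=\nu_\Delta$, and the other two eigenvalues are also
constant multiples of some $\nu_\mu$.

In both cases $f=\nu_\mu/\nu_{\mu'}$, and $f'(0)=0$ forces $\mu=\mu'$.
\end{proof}

We turn to the $SU(N)$ chain, where $V=\C^N$, $\cR(u)=1+uP$ and
$H_n=\sum_jP_{j,j+1}$. For a matrix $T(u)=(t_{ij}(u))$, relation \eqref{RLL}
reads
\begin{equation}\label{Y}
(u-v)[t_{ij}(u),t_{kl}(v)]=t_{kj}(v)t_{il}(u)-t_{kj}(u)t_{il}(v).
\end{equation}
By a \emph{Yangian matrix of size $r$} we mean a monic polynomial $r\times r$
solution $T(u)=u^d+\cdots$ of \eqref{Y} whose coefficients act irreducibly on
$W$. Then $u^{-d}T(u)$ defines a finite dimensional irreducible representation
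of the Yangian $Y(\gl_r)$. Up to multiplication by a scalar series, these are all
such representations, and they are classified by Drinfeld polynomials
\cite{D},\cite[Ch.~3]{M}.

\begin{thm}[The $SU(N)$ chain]\label{glN}
The conserved matrix product operators of the $SU(N)$ chain are exactly the
linear combinations of the sequences
\[ \alpha^{\otimes n}\;t_n(T(0))\;\beta^{\otimes n}, \]
where $1\leq r\leq N$, $T(u)$ is a Yangian matrix of size $r$, and
$\alpha:\C^r\to\C^N$, $\beta:\C^N\to\C^r$ are linear maps of rank $r$. More
precisely, every constituent has the form $\alpha T(0)\beta$.
\end{thm}

\begin{proof}
The maps $\alpha\otimes\alpha$ and $\beta\otimes\beta$ intertwine the flips. So
$\alpha T(u)\beta$ is a Lax operator, and the listed sequences are conserved.

Conversely, by Theorem \ref{factor} a constituent is the value at $0$ of a
polynomial $N\times N$ solution of \eqref{Y}. Write it as
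\[ t_{ij}(u)=c_{ij}u^d+y_{ij}u^{d-1}+\cdots,\qquad(c_{ij})\neq0 . \]
The coefficient of $u^{d+1}$ in \eqref{Y} shows that the $c_{ij}$ commute with
all $t_{kl}(v)$. By irreducibility they are scalars. Multiplying on both sides
by elements of $GL_N(\C)$, we may assume that $(c_{ij})$ is the projection onto
the first $r\geq1$ coordinates. The coefficient of $u^d$ gives
\[ [y_{ij},t_{kl}(v)]=c_{il}t_{kj}(v)-c_{kj}t_{il}(v). \]
In particular $[y_{1j},t_{kl}(v)]=\delta_{l1}t_{kj}(v)$ for $j>r$.

Let $\mathcal N$ be the algebra without unit generated by the coefficients of
the $t_{kj}(v)$ with $j>r$. For such $j$, the element $y_{1j}$ commutes with
$\mathcal N$. Hence for $x\in\C+\mathcal N$,
\[ \tr(t_{kj}(v)x)=\tr[y_{1j},t_{k1}(v)x]=0 . \]
All elements of $\mathcal N$ are thus traceless. So $\mathcal N$ is nilpotent,
and its common kernel $W_0\subset W$ is nonzero. Apply \eqref{Y} with $l>r$ to
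$W_0$. Three of the four terms vanish, which leaves $t_{kl}(v)t_{ij}(u)W_0=0$.
So $W_0$ is invariant, and $W_0=W$. This means that the last $N-r$ columns of
the solution vanish.

The substitution $t_{ij}(u)\mapsto(-1)^dt_{ji}(-u)$ preserves \eqref{Y} and the
leading coefficient. Hence the last $N-r$ rows vanish as well. The remaining
block is a Yangian matrix of size $r$.
\end{proof}

For $N=2$ let $\ell_s(u)=u+\sum_a\sigma^a\otimes S^a$, where $\sigma^a$ are the
Pauli matrices and $S^a$ are the spin $s$ matrices. Put
$t^{(s)}_n(u)=t_n(\ell_s(u))$.

\begin{cor}\label{gl2}
The matrix product operators commuting with the spin $\frac12$ Heisenberg
Hamiltonian are exactly the linear combinations of the sequences
\[ g^{\otimes n}\,t_n^{(s_1)}(z_1)\cdots t_n^{(s_k)}(z_k), \]
with $g\in\End(\C^2)$, $k\geq0$, $s_i\in\frac12\mathbb Z_{>0}$ and $z_i\in\C$.
\end{cor}

\begin{proof}
For $r=1$, relation \eqref{Y} is commutativity. So $\dim W=1$ and we obtain
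$g^{\otimes n}$. For $r=2$ we use the fact that every finite dimensional
irreducible $Y(\gl_2)$-module is, up to a scalar series, a tensor product of
evaluation modules \cite{Ta},\cite[\S3.3]{M}. Thus
\[ T(u)=\phi(u)\,\ell_{s_1}(u+z_1)\cdots\ell_{s_k}(u+z_k) \]
with $\phi$ rational. The product of the $\ell_{s_i}(z_i)$ is nonzero. This
follows by induction, since the coefficient of $S^a$ in $X\ell_s(z)$ is
$X\sigma^a$. Hence $\phi$ is regular at $0$. Finally, $t_n^{(s)}(z)$ commutes
with $\beta^{\otimes n}$, so we may take $g=\phi(0)\alpha\beta$.
\end{proof}

\begin{cor}
A matrix product vector of the $SU(N)$ chain with $H_n\psi_n=n\ep\,\psi_n$ for
$n\gg0$ is a linear combination of ferromagnetic states $v^{\otimes n}$.
\end{cor}

\begin{proof}
Let $A$ be a constituent, and let $f$ be its factor in Theorem \ref{main}. Apply
Lemma \ref{limit} to \eqref{scat} with $S(w)=1+P/w$ and $g(w)=f(w)/w$. It gives
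$f(w)=1\pm w$, so $\ep=\pm1$. Since $-1\leq P_{j,j+1}\leq1$, the vector
$\psi_n(A)$ is then totally symmetric or totally antisymmetric. The second case
is impossible, because $\psi_n(A)\neq0$ for some large $n>N$. In the first case
$\tr([A_i,A_j]x)=0$ for all long words $x$. So the $A_i$ commute, and
$\dim W=1$.
\end{proof}

\section{Discussion}

We have shown that the Hamiltonian alone determines the exchange relations of
its matrix product eigenvectors and symmetries. For the $SU(N)$ chain, these
symmetries are transfer matrices of Yangian modules composed with one-site
maps. Two examples show that the general statements cannot be simplified.

The factor $f$ in Theorem \ref{mpo} can be nontrivial. Let
$\Pi|ij\rangle=(-1)^{ij}|ji\rangle$ for $i,j\in\{0,1\}$, and on
$V=(\C^2)^{\otimes3}$ take
\[ \cR(u)=(1+u\Pi)\otimes(1+u\Pi)\otimes(1-2u\Pi). \]
Then $h$ is Hermitian. The constant tensor $L=|000\rangle\langle111|$ satisfies
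\eqref{fRLL} with
\[ f(u)=\frac{(1+u)^2(1-2u)}{(1-u)^2(1+2u)}=1-4u^3+\cdots . \]
By uniqueness, it has no extension with $f=1$.

Condition \eqref{ss} cannot be dropped. Let $V$ have the basis $a,b,p$, let
$X=|b\rangle\langle a|$, and put
\[ G(u,v)=1+|pp\rangle\Bigl((u-v)\langle ab|+\tfrac12(u^2-v^2)\langle aa|\Bigr). \]
The terms $G-1$ are additive in $(u,v)$, and their products on overlapping sites
vanish. So $G$ solves the braid relation with two spectral parameters. Its gauge
transform $e^{vX_1+uX_2}G(u,v)e^{-uX_1-vX_2}$ depends only on $u-v$, and has
$h=X_2-X_1+|pp\rangle\langle ab|$. The operator $H_n$ is nilpotent and kills
$a^{\otimes n}$. A solution of \eqref{ZF} with $A(0)=a$ would have
$A'(0)\in b+\C a$ and $H_n\psi_n(A(u))=0$. This fails in first order in $u$.

Some questions remain. For the $XYZ$ chain with real couplings, Theorem
\ref{mpo} gives elliptic Lax operators, except possibly for constituents whose
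transfer matrices are all nilpotent. We have not proved $f=1$ for those. Chains
whose $R$-matrix is not of difference form, such as the Hubbard model, are not
covered, because $C_n$ need not be conserved there. It would also be interesting
to treat infinite dimensional auxiliary spaces, which occur for Baxter's
$Q$-operators and for the stationary states of multi-species exclusion
processes.

\end{document}
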